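\documentclass{amsart}
\usepackage[a4paper, top=2cm, bottom=3cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sy}{\mathbb{A}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand*\dif{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\supp}{supp}

\title{A sharp Lusin type theorem for gradients}
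\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a Radon measure $\mu$ and a Borel vector field $f$, we determine the least $L^p(\mu)$ norm, $1<p\le\infty$, and the least supremum norm of the gradient of a uniformly small $C^1$ function $g$ such that $Dg=f$ outside a set of measure less than $\eps$. The answer is an explicit formula. It improves the estimate of De Masi and Marchese in three ways: the constants are optimal and do not depend on the dimension, the term which blows up as $\eps\to0$ involves only the $L^1$ norm of the tangential part of $f$, and for the $L^p(\mu)$ norms the decomposability bundle is replaced by a smaller bundle, which is optimal. The method applies to homogeneous linear operators of any order with constant coefficients. In particular we obtain two corrected versions of a conjecture on $k$-forms which was recently disproved.
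\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to find the optimal form of the \emph{Lusin type theorem for gradients}. The theorem was proved by Alberti \cite{Alb} for the Lebesgue measure and by Marchese and Schioppa \cite{MS} for Radon measures, and it was then refined by De Masi and Marchese \cite{DM}.

Throughout, $\mu$ is a Radon measure on $\R^n$, $\Omega\subset\R^n$ is an open set with $0<\mu(\Omega)<\infty$, and $\|\cdot\|_p$ is the norm of $L^p(\Omega,\mu)$. If $W$ is a Borel field of linear subspaces, $f_W$ and $f_{W^\perp}$ are the pointwise orthogonal projections of a map $f$ on $W$ and on $W^\perp$. We write $V=V(\mu,\cdot)$ for the decomposability bundle of \cite{AM}. With the normalization $\mu(\Omega)=1$, Theorem 1.1 of \cite{DM} provides a $C^1$ function $g$ such that $Dg=f$ outside a set of measure less than $\eps$ and
\begin{equation}\label{e:old}
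\|Dg\|_p\le C(n)\,\eps^{\frac1p-1}\|f_V\|_p+(1+\eps)\|f_{V^\perp}\|_p\qquad\text{for every }p\in[1,\infty].
\end{equation}
We prove the following.

\begin{theorem}\label{t:main}
Let $f\colon\Omega\to\R^n$ be a Borel map. For every $\eps,\delta>0$ there exist a compact set $K\subset\Omega$ and a function $g\in C^1_c(\Omega)$ such that
\begin{gather}
\mu(\Omega\setminus K)<\eps,\qquad Dg=f\ \text{ on }K,\qquad \sup_\Omega|g|\le\delta,\label{e:lusin}\\
\|Dg\|_p\le(1+\delta)\Big(\|f\|_p^p+\eps^{1-p}\|f_V\|_1^p\Big)^{\frac1p}\qquad\text{for every }p\in[1,\infty),\label{e:newp}\\
\sup_\Omega|Dg|\le(1+\delta)\max\big\{\|f\|_\infty,\ \eps^{-1}\|f_V\|_1\big\}.\label{e:newlip}
\end{gather}
\end{theorem}

This is a special case of an exact result. To treat $\sup_\Omega|Dg|$ together with the $L^p$ norms, we add to $[1,\infty]$ an index $\star>\infty$ and set $\|Dg\|_\star:=\sup_\Omega|Dg|$. In exponents, and in quantities which depend only on the data, $\star$ is read as $\infty$. For $q\in[1,\star]$, let $V_q$ be the bundle spanned by the densities, with respect to $\mu$, of the finite vector measures $\sigma$ whose divergence is a finite measure. Here we require that $\sigma=\tau\mu$ with $\tau\in L^{q'}(\mu)$ if $q<\infty$, that $\sigma$ is concentrated on $\supp\mu$ if $q=\infty$, and nothing more if $q=\star$. These bundles increase with $q$ and $V_\star=V$, see Section \ref{s:notation}.

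Given Borel maps $f$ and $v$, we say that a Borel function $\theta\colon\Omega\to[0,1]$ is \emph{admissible for $v$} if $\theta\in\{0,1\}$ at the atoms of $\mu$ and $\theta>0$ $\mu$-a.e.\ on $\{v\ne0\}$. One should think of $\theta$ as the local density of the exceptional set. For $p<\infty$ we set
\begin{equation}\label{e:J}
J_p(f,v,\theta):=\left(\int_\Omega(1-\theta)|f|^p\dif\mu+\int_{\{\theta>0\}}\theta\,\Big|\frac{1-\theta}{\theta}\,v\Big|^p\dif\mu\right)^{\frac1p}.
\end{equation}
This is the $L^p$ norm of a function defined on two copies of $\Omega$, with measures $(1-\theta)\mu$ and $\theta\mu$. We denote by $J_\infty$ the $L^\infty$ norm of the same function.

\begin{theorem}\label{t:exact}
Let $q\in[1,\star]$, let $W:=V_q$, let $f\colon\Omega\to\R^n$ be a Borel map and let $\eps>0$.
\begin{itemize}
\item[(i)] If $\theta$ is admissible for $f_W$ and $\int_\Omega\theta\dif\mu<\eps$, then for every $\delta>0$ there exist a compact set $K\subset\Omega$ and $g\in C_c^1(\Omega)$ satisfying \eqref{e:lusin} and
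\[
\|Dg\|_p\le(1+\delta)J_p(f,f_W,\theta)\qquad\text{for every }p\in[1,q].
\]
\item[(ii)] Conversely, let $q>1$ and let $g_j\in C^1(\Omega)$ converge to $0$ locally uniformly, with $\sup_j\|Dg_j\|_q<\infty$ and $\mu(\{Dg_j\ne f\})\le\eps$. Then there is $\theta$, admissible for $f_W$, such that $\int_\Omega\theta\dif\mu\le\eps$ and, along a subsequence,
\[
\liminf_j\|Dg_j\|_p\ge J_p(f,f_W,\theta)\qquad\text{for every }p\in[1,q].
\]
\end{itemize}
\end{theorem}

Let $e_p(f,\eps)$ be the infimum of $\liminf_j\|Dg_j\|_p$ among the sequences $g_j\in C^1_c(\Omega)$ which converge to $0$ uniformly and satisfy $\limsup_j\mu(\{Dg_j\ne f\})<\eps$.

\begin{corollary}\label{c:exact}
Let $f\colon\Omega\to\R^n$ be a Borel map, let $p\in(1,\star]$ and let $W:=V_p$.
\begin{itemize}
\item[(i)] $e_p(f,\eps)=\inf\big\{J_p(f,f_W,\theta):\theta\text{ admissible for }f_W,\ \int_\Omega\theta\dif\mu<\eps\big\}$.
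\item[(ii)] If $\|f\|_p<\infty$, then $\eps^{1-\frac1p}e_p(f,\eps)\to\|f_W\|_1$ as $\eps\to0$.
\item[(iii)] Let $M>0$. Among the sequences $g_j\in C_c^1(\Omega)$ with $g_j\to0$ uniformly and $\limsup_j\lip(g_j)\le M$, the least value of $\limsup_j\mu(\{Dg_j\ne f\})$ is
\[
\mu(\{|f|>M\})+\int_{\{|f|\le M\}}\frac{|f_V|}{M+|f_V|}\dif\mu .
\]
\end{itemize}
\end{corollary}

\begin{remark}
\begin{itemize}
\item[(i)] For $\mu(\Omega)=1$ and $\eps\le1$, Theorem \ref{t:main} and H\"older's inequality give \eqref{e:old} with any constant $C>2$, in every dimension. For $n\ge2$ no constant $C<2$ is possible, see Remark \ref{r:nosmall}.
\item[(ii)] For $p\le q$ the estimates of Theorem \ref{t:main} hold with $V_q$ in place of $V$, and by Corollary \ref{c:exact} no smaller bundle works for $p=q>1$. The gain can be total. If $\mu$ is the Lebesgue measure restricted to a nowhere dense compact subset of $\R$ of positive measure, then $V=\R$. On the other hand $V_\infty=\{0\}$, because a $BV$ function which vanishes on a dense open set vanishes a.e. For this measure all the norms $\|Dg\|_p$, $p\le\infty$, can be bounded independently of $\eps$, while \eqref{e:old} blows up for $p>1$.
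\item[(iii)] A lower bound valid for each single datum needs some smallness of $g$, since a continuous $f$ may be a gradient itself. For the Lebesgue measure and $n\ge2$, the constants are optimal even when $g$ is unconstrained, see again Remark \ref{r:nosmall}.
\end{itemize}
\end{remark}

The proof in \cite{DM} relies on width functions. We use instead a one-dimensional oscillation, which puts the exceptional set in the right place, and a duality argument, which corrects the normal component at no cost. Duality has long been used to study tangent bundles of measures. For $q<\infty$ the bundles $V_q$ are variants of those of Bouchitt\'e, Buttazzo and Seppecher \cite{BBS}, and for the dual description of $V$ we refer to \cite{BCJ,AAB}. The iteration which turns approximate solutions into exact ones comes from \cite{Alb}.

Neither tool is specific to the gradient. In Section \ref{s:operators} we prove a Lusin type theorem for all homogeneous linear operators with constant coefficients; for higher derivatives and the Lebesgue measure, the qualitative statement is due to Francos \cite{Fra}. We then discuss Conjecture 4.1 of \cite{DM} on $k$-forms, which is false for $2\le k<n$ by the recent counterexample to the flat chain conjecture \cite{ABMT}. We show that it becomes true, with constant $1+\delta$, if either its hypothesis or its conclusion is suitably changed. Finally, we extend to operators of any order the theorem of \cite{DM2} on the divergence equation for singular measures.

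\section{Notation and preliminaries}\label{s:notation}

Let $E$ and $F$ be finite-dimensional Euclidean spaces and let
\[
\A=\sum_{|\alpha|=m}A_\alpha\partial^\alpha,\qquad \Sy(\xi):=\sum_{|\alpha|=m}\xi^\alpha A_\alpha,\qquad I:=\{\Sy(\xi)a:\xi\in\R^n,\ a\in E\},
\]
where $m\ge1$ and the $A_\alpha\colon E\to F$ are linear. All the values of $\A g$ lie in the span of the cone $I$, so we assume that $I$ spans $F$. For the gradient, $m=1$ and $I=F=\R^n$. We write $\A=L\circ D^m$, where $L$ is the surjective linear map defined on the $E$-valued symmetric $m$-tensors by $L(a\otimes\xi^{\otimes m})=\Sy(\xi)a$. Tensors and forms carry the Euclidean norm. We set $\|g\|_{C^l}:=\max_{i\le l}\sup_\Omega|D^ig|$ and $\|\A g\|_\star:=\sup_\Omega|\A g|$. The measure $\mu$ is always restricted to $\Omega$, and $\dif\sigma/\dif\mu$ is the density of the absolutely continuous part of $\sigma$.

\begin{definition}\label{d:bundle}
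Let $\Nn_\star$ be the space of finite $F$-valued measures $\sigma$ on $\Omega$ such that, for some constant $C$,
\begin{equation}\label{e:normal}
\Big|\int\A g\cdot\dif\sigma\Big|\le C\|g\|_{C^{m-1}}\qquad\text{for every }g\in C_c^\infty(\Omega;E).
\end{equation}
Let $\Nn_\infty$ consist of the $\sigma\in\Nn_\star$ concentrated on $\supp\mu$. For $q<\infty$, let $\Nn_q$ consist of the $\sigma\in\Nn_\star$ of the form $\tau\mu$ with $\tau\in L^{q'}(\mu;F)$. We denote by $V^\A_q$ the $\mu$-a.e.\ smallest Borel field of subspaces of $F$ which contains $\dif\sigma/\dif\mu$ a.e., for every $\sigma\in\Nn_q$.
\end{definition}

To construct $V_q^\A$, take a sequence $(\tau_i)$ of such densities which is dense among them in $L^1(\mu;F)$ and closed under rational linear combinations. Then $V_q^\A(x)$ is the closure of $\{\tau_i(x)\}_i$. In particular, a Borel map $h$ is a.e.\ orthogonal to $V_q^\A$ if and only if $h\cdot\dif\sigma/\dif\mu=0$ a.e.\ for every $\sigma\in\Nn_q$. The bundles increase with $q$. By the Leibniz rule $\Nn_q$ is stable under multiplication by functions in $C_c^\infty(\Omega)$, and by mollification \eqref{e:normal} extends to $g\in C_c^m(\Omega;E)$.

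We will use that
\begin{equation}\label{e:atoms}
V^\A_\star(x)=\{0\}\qquad\text{at every atom $x$ of }\mu .
\end{equation}
Indeed, testing \eqref{e:normal} with $r^mg((\cdot-x)/r)$ and letting $r\to0$ gives $\A g(0)\cdot\sigma(\{x\})=0$, and $\A g(0)$ is an arbitrary element of $F$.

For the exterior derivative $d$ on $(k-1)$-forms, $1\le k<n$, the elements of $\Nn_\star$ are the normal $k$-currents in $\Omega$. Let $V^k=V^k(\mu,\cdot)$ be the $k$-tangent bundle of \cite{AM2}, so that $V^1=V$ by Theorem 6.4 of \cite{AM}. It is proved in \cite{AM2} that a $k$-current $\tau\mu$ with finite mass is a flat chain if and only if $\tau\in V^k$ a.e., and if and only if it is the restriction of a normal current to a Borel set. The absolutely continuous part of a normal current is such a restriction. Using cut-off functions we conclude that
\begin{equation}\label{e:ident}
V^d_\star=V^k,\qquad\text{and in particular}\qquad V_\star^D=V.
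\end{equation}
The last identity also holds for $n=1$, where both bundles are $\R$ on the absolutely continuous part of $\mu$ and $\{0\}$ on the singular part. The bundle $V_q$ of the introduction is $V_q^D$.

\section{Proof of the main result}

We work with a general operator $\A$, since this requires no additional effort. In this section $q\in[1,\star]$ is fixed and $W:=V_q^\A$. The upper bounds follow from the next statement.

\begin{theorem}\label{t:master}
Let $f\colon\Omega\to F$ and $v\colon\Omega\to I$ be Borel maps such that $|v|\le|f|$ and $f-v\in W^\perp$ a.e. Let $\theta$ be admissible for $v$, with $\int_\Omega\theta\dif\mu<\eps$. For every $\delta>0$ there exist a compact set $K\subset\Omega$ and $g\in C_c^m(\Omega;E)$ such that
\begin{gather}
\mu(\Omega\setminus K)<\eps,\qquad \A g=f\ \text{ on }K,\qquad\|g\|_{C^{m-1}}\le\delta,\label{e:lusinA}\\
\|\A g\|_p\le(1+\delta)J_p(f,v,\theta)\qquad\text{for every }p\in[1,q].\notag
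\end{gather}
\end{theorem}

We need four lemmas. The first one says that the normal component of $\A u$ can be changed freely, without increasing the relevant bounds.

\begin{lemma}[normal correction]\label{l:dual}
Let $\eta>0$ and let $u\in C_c^\infty(\Omega;E)$ with $\|u\|_{C^{m-1}}\le\eta$. Let $h\in L^\infty(\mu;F)$ satisfy $h-\A u\in W^\perp$ a.e.
\begin{itemize}
\item[(i)] If $q<\infty$, then $h$ lies in the $L^q(\mu)$-closure of $\{\A g: g\in C_c^\infty(\Omega;E),\ \|g\|_{C^{m-1}}\le\eta\}$.
\item[(ii)] If $q\in\{\infty,\star\}$ and $M>0$ satisfies $\|h\|_\infty\le M$ and $\|\A u\|_q\le M$, then $h$ lies in the $L^1(\mu)$-closure of $\{\A g: g\in C_c^\infty(\Omega;E),\ \|g\|_{C^{m-1}}\le\eta,\ \|\A g\|_q\le M\}$.
\end{itemize}
\end{lemma}

\begin{proof}
In both cases the set in the statement is convex and symmetric; call it $\mathcal C$. If $h$ is not in its closure, there is $b$, belonging to $L^{q'}(\mu;F)$ in case (i) and to $L^\infty(\mu;F)$ in case (ii), such that
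\begin{equation}\label{e:sep}
c:=\sup_{\A g\in\mathcal C}\int b\cdot\A g\dif\mu<\int b\cdot h\dif\mu .
\end{equation}
In case (i) the finiteness of $c$ means that $b\mu\in\Nn_q$. Hence $b\in W$ a.e.\ and $\int b\cdot h\dif\mu=\int b\cdot\A u\dif\mu\le c$, a contradiction.

In case (ii) let $S:=\Omega\cap\supp\mu$ if $q=\infty$ and $S:=\Omega$ if $q=\star$, so that $\|\A g\|_q=\sup_S|\A g|$. Endow $C_c^\infty(\Omega;E)\times C_0(S;F)$ with the norm $\max\{\|g\|_{C^{m-1}}/\eta,\ \sup_S|w|/M\}$. On the subspace of the pairs $(g,\A g|_S)$, the functional $\int b\cdot\A g\dif\mu$ has norm $c$. By the theorems of Hahn--Banach and Riesz, there are a functional $\ell$, bounded for the $C^{m-1}$ norm, and an $F$-valued measure $\rho$ on $S$ such that
\[
\int b\cdot\A g\dif\mu=\ell(g)+\int\A g\cdot\dif\rho\quad\text{for every }g\in C_c^\infty(\Omega;E),\qquad \eta\|\ell\|+M|\rho|(S)=c.
\]
Thus $b\mu-\rho\in\Nn_q$. Writing $\rho=r\mu+\rho^s$ with $\rho^s\perp\mu$, we get $b-r\in W$ a.e. Therefore
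\begin{align*}
\int b\cdot h\dif\mu&=\int r\cdot h\dif\mu+\int(b-r)\cdot\A u\dif\mu=\int r\cdot h\dif\mu+\ell(u)+\int\A u\cdot\dif\rho^s\\
&\le M\|r\|_1+\eta\|\ell\|+M|\rho^s|(S)=c,
\end{align*}
which contradicts \eqref{e:sep}.
\end{proof}

\begin{lemma}[oscillation]\label{l:osc}
Let $P_1,\dots,P_N\subset\Omega$ be disjoint Borel sets, let $v_i\in I$ and $\theta_i\in(0,1)$, and set $c_i:=(1-\theta_i)/\theta_i$. For every $\eta>0$ there exist a Borel set $B\subset\bigcup_iP_i$ and $u\in C_c^\infty(\Omega;E)$ with the following properties. First, $\mu(B\cap P_i)\le\theta_i\mu(P_i)$, with equality if $P_i$ contains no atom. Second,
\[
\|u\|_{C^{m-1}}\le\eta,\qquad \sup_\Omega|\A u|\le\max_i\big(|v_i|\max\{1,c_i\}\big)+\eta,\qquad \|\A u-w\|_1\le\eta,
\]
where $w:=\sum_i(\one_{P_i\setminus B}-c_i\one_{P_i\cap B})v_i$.
\end{lemma}

\begin{proof}
Write $v_i=\Sy(\xi_i)a_i$. If $P_i$ contains no atom, the diagonal of $P_i\times P_i$ is $\mu\otimes\mu$-negligible. By Fubini's theorem, so is $\{(x,y)\in P_i\times P_i:\xi\cdot(x-y)=0\}$ for Lebesgue-a.e.\ $\xi$. A small perturbation of $\xi_i$ produces arbitrarily small errors in the estimates. Hence, for these indices, we may assume that $\mu\llcorner P_i$ does not charge any hyperplane orthogonal to $\xi_i$.

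By the regularity of $\mu$ there are $\varphi_i\in C_c^\infty(\Omega;[0,1])$ with disjoint supports such that
\[
\sum_i|v_i|\max\{1,c_i\}\,\|\varphi_i-\one_{P_i}\|_1<\eta/3 .
\]
Let $\chi_i$ be the $1$-periodic function equal to $-c_i$ on $[0,\theta_i)$ and to $1$ on $[\theta_i,1)$; it has zero mean. Let $\psi_i$ be a mollification of $\chi_i$, and let $\Psi_i$ be the periodic function with zero mean such that $\Psi_i^{(m)}=\psi_i$. Then $\Psi_i$ and its derivatives up to order $m$ are bounded by $\max\{1,c_i\}$. For $\lambda\ge1$ and $t_i\in[0,1]$ define
\[
u(x):=\lambda^{-m}\sum_i\varphi_i(x)\Psi_i(\lambda\xi_i\cdot x+t_i)\,a_i .
\]
By the Leibniz rule,
\[
\|u\|_{C^{m-1}}=O(\lambda^{-1}),\qquad \A u(x)=\sum_i\varphi_i(x)\psi_i(\lambda\xi_i\cdot x+t_i)\,v_i+O(\lambda^{-1}),
\]
uniformly with respect to $x$, to the $t_i$ and to the mollification. We fix $\lambda$ so that both errors are smaller than $\eta/(3+3\mu(\Omega))$. This gives the first two estimates.

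The sets $B_i(t):=\{x\in P_i:\lambda\xi_i\cdot x+t\in[0,\theta_i)+\mathbb Z\}$ satisfy $\int_0^1\mu(B_i(t))\dif t=\theta_i\mu(P_i)$. For all but countably many $t$, the function $\chi_i$ is continuous at $\lambda\xi_i\cdot x+t$ for $\mu$-a.e.\ $x\in P_i$. So we can choose $t_i$ with this property and with $\mu(B_i(t_i))\le\theta_i\mu(P_i)$. If $P_i$ contains no atom, then no $t$ is excluded and $t\mapsto\mu(B_i(t))$ is continuous, so we can obtain equality. Set $B:=\bigcup_iB_i(t_i)$. By dominated convergence, the third estimate holds if the mollification is fine enough.
\end{proof}

\begin{lemma}[exact correction]\label{l:exact}
If the Borel maps $r_j\colon\Omega\to F$ converge to $0$ in measure, there exist $y_j\in C_c^m(\Omega;E)$ such that $\|y_j\|_{C^m}\to0$ and $\mu(\{\A y_j\ne r_j\})\to0$.
\end{lemma}

\begin{proof}
Composing $r_j$ with a right inverse of $L$, we may assume that $\A=D^m$. By truncation and a diagonal argument it suffices to prove the following claim: for every $\gamma>0$ there is $\rho>0$ such that, for every Borel map $r$ with $|r|\le\rho$, there is $y\in C^m_c(\Omega;E)$ with $\|y\|_{C^m}\le\gamma$ and $\mu(\{D^my\ne r\})\le\gamma$.

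Fix an open set $\Omega'\subset\subset\Omega$ with $\mu(\Omega\setminus\Omega')\le\gamma/2$. For every $\beta>0$ there is $C_\beta\ge1$ with the following property: if $\rho,\rho'>0$ and $|r|\le\rho$, then there is $u\in C_c^\infty(\Omega';E)$ such that
\begin{equation}\label{e:rough}
\|u\|_{C^m}\le C_\beta\,\rho,\qquad\mu(\Omega'\cap\{|D^mu-r|>\rho'\})\le\beta .
\end{equation}
To see this, expand $r$ in a basis of $F$ contained in $I$ and approximate each component uniformly by a simple map. Apply Lemma \ref{l:osc} in $\Omega'$ to each of these maps, with $\eta$ small and all the $\theta_i$ equal to a number $\theta\in(0,1)$ such that $\theta\mu(\Omega)\dim F\le\beta/2$. The sum of the resulting functions satisfies \eqref{e:rough}, by Chebyshev's inequality.

For $l\ge1$ set $\beta_l:=2^{-l-1}\gamma$ and $\rho_l:=2^{-l}\gamma/C_{\beta_l}$. Let $\rho:=\rho_1$ and $R_1:=r$. Given $R_l$ with $|R_l|\le\rho_l$, let $u_l$ be given by \eqref{e:rough} with $\beta=\beta_l$ and $\rho'=\rho_{l+1}$. Define $R_{l+1}:=R_l-D^mu_l$ where the norm of this difference is at most $\rho_{l+1}$, and $R_{l+1}:=0$ elsewhere. The series $y:=\sum_lu_l$ converges in $C^m$, is supported in $\overline{\Omega'}$ and satisfies $\|y\|_{C^m}\le\gamma$. Moreover $D^my=r$ in $\Omega'$ outside a set of measure at most $\sum_l\beta_l=\gamma/2$.
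\end{proof}

\begin{lemma}[uniformity in $p$]\label{l:unif}
Let $N_p$ be the $L^p$ norm of a bounded function, not a.e.\ zero, on a measure space of total mass $\mu(\Omega)$. Let $s\in[1,\infty]$ and assume that $\limsup_j\|H_j\|_p\le N_p$ for every $p\in[1,s]$. Then, given $\delta>0$, for $j$ large we have $\|H_j\|_p\le(1+\delta)N_p$ for all $p\in[1,s]$.
\end{lemma}

\begin{proof}
Dividing both measures by $\mu(\Omega)$, we may assume that they are probabilities. Then $\|H_j\|_p$ and $N_p$ are nondecreasing in $p$, and $N_p$ is positive and continuous on $[1,\infty]$. Choose $1=p_0\le\dots\le p_l=s$ with $N_{p_{i+1}}\le(1+\delta)^{1/2}N_{p_i}$, and use the assumption at these finitely many exponents.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:master}]
\emph{Step 1: Reductions.} The integrand in \eqref{e:J} does not increase when an admissible $\theta$ increases. For a large integer $N$, replace $\theta$ by $\lceil N\theta\rceil/N$ on $\{|f|\le N\}$ and by $1$ elsewhere. The new $\theta$ is admissible and has integral less than $\eps$. It takes finitely many values, and $f,v$ are bounded on $\{\theta<1\}$. Hence all the numbers $J_p:=J_p(f,v,\theta)$ are finite. If they vanish, then $f=0$ a.e.\ on $\{\theta<1\}$ and we take $g=0$. So we assume that they are positive. The set $Z:=\{0<\theta<1\}$ contains no atom, and on $Z$ the function $c:=(1-\theta)/\theta$ is bounded.

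\smallskip
\emph{Step 2: Choice of the exceptional set.} For $j\ge1$, partition $Z$, up to a negligible set, into finitely many Borel sets $P_i$ of positive measure on which $\theta$ is constant and $f,v$ oscillate by at most $1/j$. On each $P_i$ replace $f$ and $v$ by their values at one point of $P_i$, and call $f_j$ and $v_j$ the resulting maps. Then $|v_j|\le|f_j|$, and $J_p(f_j,v_j,\theta)\to J_p$ for every $p\in[1,\infty]$.

Let $B_j$ and $u_j$ be given by Lemma \ref{l:osc} for these data, with $\eta=j^{-2}$. Set
\[
G_j:=\{\theta<1\}\setminus B_j,\qquad w_j:=v_j\one_{G_j}-c\,v_j\one_{B_j},\qquad t_j:=f_j\one_{G_j}-c\,v_j\one_{B_j}.
\]
Since $B_j$ occupies exactly the fraction $\theta$ of each $P_i$,
\begin{equation}\label{e:target}
\mu(\Omega\setminus G_j)=\int_\Omega\theta\dif\mu,\qquad\|t_j\|_p=J_p(f_j,v_j,\theta)\quad\text{for every }p\in[1,\infty].
\end{equation}
Since $v=0$ a.e.\ on $\{\theta=0\}$, the map $w_j$ is the one in Lemma \ref{l:osc}. Hence $\|\A u_j-w_j\|_1\le j^{-2}$ and
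\[
\sup_\Omega|\A u_j|\le M_j:=J_\infty(f_j,v_j,\theta)+3/j .
\]

\smallskip
\emph{Step 3: Correction of the normal component.} The set $Y_j:=\{|\A u_j-w_j|\le1/j\}$ satisfies $\mu(\Omega\setminus Y_j)\le1/j$. Define
\[
h_j:=\A u_j+(f-v)\one_{G_j\cap Y_j}.
\]
Then $h_j-\A u_j\in W^\perp$ a.e. On $Y_j$ we have $|h_j-t_j|\le3/j$, and outside $Y_j$ we have $h_j=\A u_j$. Therefore $\|h_j\|_\infty\le M_j$, and $\|h_j-t_j\|_p\to0$ for every finite $p$. Lemma \ref{l:dual} gives $z_j\in C_c^\infty(\Omega;E)$ with $\|z_j\|_{C^{m-1}}\le j^{-2}$ and
\[
\|\A z_j-h_j\|_q\le1/j\quad\text{if }q<\infty,\qquad\qquad\|\A z_j-h_j\|_1\le1/j,\quad\|\A z_j\|_q\le M_j\quad\text{if }q\ge\infty .
\]
In both cases $\|\A z_j-t_j\|_p\to0$ for every finite $p\le q$. By \eqref{e:target} and $M_j\to J_\infty$ we deduce that
\begin{equation}\label{e:limsup}
\limsup_j\|\A z_j\|_p\le J_p\qquad\text{for every }p\in[1,q].
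\end{equation}

\smallskip
\emph{Step 4: Conclusion.} The maps $r_j:=(f-\A z_j)\one_{G_j}$ converge to $0$ in measure. Let $y_j$ be given by Lemma \ref{l:exact} and set $g_j:=z_j+y_j$. Then $\|g_j\|_{C^{m-1}}\to0$, and \eqref{e:limsup} holds for $g_j$ as well. Moreover $\A g_j=f$ on $G_j\cap\{\A y_j=r_j\}$, and the measure of the complement of this set tends to $\int_\Omega\theta\dif\mu<\eps$. By Lemma \ref{l:unif} and inner regularity, $g_j$ has the required properties for $j$ large.
\end{proof}

We now turn to the lower bound.

\begin{proposition}\label{p:lower}
Let $q>1$ and let $g_j\in C^m(\Omega;E)$ converge to $0$ in $C^{m-1}_{\rm loc}$, with $\sup_j\|\A g_j\|_q<\infty$.
\begin{itemize}
\item[(i)] If $\A g_j\rightharpoonup H$ weakly in $L^1(\mu)$, then $H\in W^\perp$ a.e.
\item[(ii)] If $f\colon\Omega\to F$ is a Borel map and $\mu(\{\A g_j\ne f\})\le\eps$, then there is $\theta$, admissible for $f_W$, such that $\int_\Omega\theta\dif\mu\le\eps$ and, along a subsequence, $\liminf_j\|\A g_j\|_p\ge J_p(f,f_W,\theta)$ for every $p\in[1,q]$.
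\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $\sigma\in\Nn_q$ and $\varphi\in C_c^\infty(\Omega)$. Since $\A(\varphi g_j)-\varphi\A g_j\to0$ uniformly, \eqref{e:normal} gives $\int\varphi\,\A g_j\cdot\dif\sigma\to0$. If $q<\infty$, then $\A g_j\rightharpoonup H$ in $L^q(\mu)$, and we get $\int\varphi\,H\cdot\dif\sigma=0$. If $q\ge\infty$, then $\A g_j$ is bounded in $L^\infty(\mu+|\sigma|)$. A weak$^*$ limit point in this space agrees with $H$ $\mu$-a.e.\ and satisfies the same identity. As $\varphi$ is arbitrary, in both cases $H\cdot\dif\sigma/\dif\mu=0$ a.e.

(ii) Let $B_j:=\{\A g_j\ne f\}$ and fix a finite $s\in(1,q]$. Up to a subsequence, $\one_{B_j}\to\theta$ weakly$^*$ in $L^\infty(\mu)$ and $\one_{B_j}\A g_j\rightharpoonup b$ in $L^s(\mu)$. Clearly $\int_\Omega\theta\dif\mu\le\eps$, and $\theta\in\{0,1\}$ at the atoms. The sequence $\one_{\Omega\setminus B_j}f$ is bounded in $L^s(\mu)$. Testing on the sets where $f$ is bounded shows that its weak limit is $(1-\theta)f$. By (i) we obtain $b_W=-(1-\theta)f_W$, hence
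\begin{equation}\label{e:b}
|b|\ge(1-\theta)|f_W|\qquad\text{a.e.}
\end{equation}
For every finite $p\in(1,q]$ and every bounded Borel map $\zeta$, H\"older's inequality gives
\[
\int\zeta\cdot b\dif\mu=\lim_j\int_{B_j}\zeta\cdot\A g_j\dif\mu\le\Big(\int\theta|\zeta|^{p'}\dif\mu\Big)^{\frac1{p'}}\liminf_j\|\one_{B_j}\A g_j\|_p .
\]
It follows that $b=0$ a.e.\ on $\{\theta=0\}$, so that $\theta$ is admissible for $f_W$ by \eqref{e:b}. By duality it also follows that
\[
\int_{\{\theta>0\}}\theta\,|b/\theta|^p\dif\mu\le\liminf_j\int_{B_j}|\A g_j|^p\dif\mu .
\]
For $p=1$ this inequality holds by weak lower semicontinuity. Truncating $|f|$, we also find that $\int(1-\theta)|f|^p\dif\mu\le\liminf_j\int_{\Omega\setminus B_j}|\A g_j|^p\dif\mu$. Adding the last two inequalities and using \eqref{e:b} proves the claim for finite $p$. If $q\ge\infty$, the remaining cases follow by letting $p\to\infty$.
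\end{proof}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:exact} and of Corollary \ref{c:exact}]
For the gradient $I=\R^n$. Hence Theorem \ref{t:exact} follows from Theorem \ref{t:master} with $v=f_W$ and from Proposition \ref{p:lower}.

For $M>0$ the function $\theta:=|f_W|/(M+|f_W|)$ is admissible for $f_W$, by \eqref{e:atoms}, and it satisfies $\frac{1-\theta}{\theta}|f_W|=M$ on $\{\theta>0\}$. If $0<\|f_W\|_1<\infty$, we choose $M:=\|f_W\|_1/\eps$. Then $\int_\Omega\theta\dif\mu<\eps$ and
\begin{equation}\label{e:choice}
J_p(f,f_W,\theta)^p\le\|f\|_p^p+M^p\int_\Omega\theta\dif\mu\le\|f\|_p^p+\eps^{1-p}\|f_W\|_1^p,\qquad J_\infty(f,f_W,\theta)\le\max\{\|f\|_\infty,M\}.
\end{equation}
If $\|f_W\|_1=0$ we take $\theta=0$. If $\|f_W\|_1=\infty$, any $M$ such that $\int_\Omega\theta\dif\mu<\eps$ will do. With $q=\star$ this proves Theorem \ref{t:main}, in view of \eqref{e:ident}.

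Part (i) of the corollary is Theorem \ref{t:exact} with $q=p$, applied with numbers smaller than $\eps$ in place of $\eps$. In part (ii), the upper bound follows from \eqref{e:choice}. For the lower bound, H\"older's inequality shows that
\begin{equation}\label{e:holder}
\eps^{1-\frac1p}J_p(f,f_W,\theta)\ge\int_\Omega(1-\theta)|f_W|\dif\mu\qquad\text{whenever }\int_\Omega\theta\dif\mu\le\eps,
\end{equation}
and the right-hand side tends to $\|f_W\|_1$ as $\eps\to0$, uniformly in $\theta$.

For part (iii), let $\theta_M:=1$ on $\{|f|>M\}$ and $\theta_M:=|f_V|/(M+|f_V|)$ elsewhere. This function is admissible for $f_V$, and an admissible $\theta$ satisfies $J_\infty(f,f_V,\theta)\le M$ if and only if $\theta\ge\theta_M$ a.e. Since $\lip(g)=\|Dg\|_\star$ for $g\in C^1_c(\Omega)$, extended by zero, the claim follows from Theorem \ref{t:exact} with $q=\star$.
\end{proof}

\begin{remark}\label{r:nosmall}
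Let $\mu$ be the Lebesgue measure on $\Omega=(0,1)^n$, with $n\ge2$, and let $f_j(x):=r(jx_2)e_1$, where $r$ is periodic with values $\pm1$ and zero mean. Let $g_j\in C^1(\Omega)$ be any functions such that $\|Dg_j\|_1$ is bounded and the sets $B_j:=\{Dg_j\ne f_j\}$ have measure at most $\eps<1$. After subtracting constants, $(g_j)$ is precompact in $L^1$. Hence, for every $\varphi\in C_c^\infty(\Omega;[0,1])$,
\[
\int\varphi\,f_j\cdot Dg_j\dif x=-\int g_j\,r(jx_2)\,\partial_1\varphi\dif x\to0 .
\]
Letting $\varphi\uparrow1$ we get $\liminf_j\int_{B_j}|Dg_j|\dif x\ge1-\eps$. By H\"older's inequality,
\[
\liminf_j\|Dg_j\|_p^p\ge(1-\eps)+\eps^{1-p}(1-\eps)^p\qquad\text{for every }p\in[1,\infty).
\]
The right-hand side is $J_p(f_j,f_j,\theta)^p$ for $\theta\equiv\eps$. For $p=1$ it equals $2(1-\eps)$.
\end{remark}

\section{Other operators and the conjecture for forms}\label{s:operators}

If $I=F$, as happens for all scalar-valued operators, the results of the introduction hold for $\A$ with the same proofs, with the bundles $V_q^\A$ and with smallness measured in $C^{m-1}$. In general, the cost of the tangential part is measured by the norm
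\[
|v|_\A:=\inf\Big\{\sum_l|v_l|:\ v=\sum_lv_l\ \text{ (finite sum)},\ v_l\in I\Big\}.
\]
For the gradient of vector-valued maps this is the sum of the singular values. We define $e_p^\A(f,\eps)$ as $e_p(f,\eps)$, with $\A$ in place of $D$ and with $g_j\in C_c^m(\Omega;E)$ converging to $0$ in $C^{m-1}$.

\begin{theorem}\label{t:general}
There is a constant $C$, depending only on $\A$, with the following property. Let $q\in[1,\star]$, let $W:=V_q^\A$ and let $f\colon\Omega\to F$ be a Borel map. For every $\eps>0$ and $\delta\in(0,1)$ there exist $K$ and $g$ satisfying \eqref{e:lusinA} and
\begin{equation}\label{e:general}
\|\A g\|_p\le(1+\delta)\Big(\|f_{W^\perp}\|_p+\eps^{\frac1p-1}\int_\Omega|f_W|_\A\dif\mu\Big)+C\|f_W\|_p\qquad\text{for every }p\in[1,q].
\end{equation}
Moreover, if $p=q>1$ and $\|f\|_p<\infty$, then
\begin{equation}\label{e:twosided}
\|f_W\|_1\le\liminf_{\eps\to0}\eps^{1-\frac1p}e_p^\A(f,\eps)\le\limsup_{\eps\to0}\eps^{1-\frac1p}e_p^\A(f,\eps)\le\int_\Omega|f_W|_\A\dif\mu .
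\end{equation}
If in addition $\mu$ is the Lebesgue measure and $p\ge2$, then the limit exists and equals $\int_\Omega|f|_\A\dif\mu$.
\end{theorem}

\begin{proof}
\emph{Step 1: Decomposition.} Theorem \ref{t:master} with $v=0$ and $\theta=0$ takes care of $f_{W^\perp}$, with an exceptional set of arbitrarily small measure. It remains to treat $f_W$, which we assume is not a.e.\ zero.

Let $N:=\dim F$. In the definition of $|v|_\A$ it suffices to use linearly independent vectors, because a linear dependence can be eliminated without increasing the sum. Take a countable family of bases of $F$ which is dense among the bases made of unit vectors of $I$. Choosing at each point the first suitable basis, we write $f_W=\sum_{l=1}^Nv_l$, where the maps $v_l\colon\Omega\to I$ are Borel and
\[
h:=\sum_l|v_l|\le(1+\delta)|f_W|_\A .
\]
Let $M:=\|h\|_1/\eps$, or any sufficiently large number if $\|h\|_1=\infty$. Then the functions $\theta_l:=|v_l|/(M+|v_l|)$ satisfy $\sum_l\int_\Omega\theta_l\dif\mu<\eps$, and they vanish at the atoms.

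\smallskip
\emph{Step 2: Nested construction.} Fix a small $\gamma>0$ and set $U_0:=\Omega$. Given an open set $U_{l-1}$, apply Theorem \ref{t:master} in $U_{l-1}$ with $f=v=v_l$, $\theta=\theta_l$ and $q=\star$. We obtain a compact set $K_l\subset U_{l-1}$ and $g_l\in C_c^m(U_{l-1};E)$ such that $\|g_l\|_{C^{m-1}}\le\gamma$, $\A g_l=v_l$ on $K_l$, and
\[
\mu(U_{l-1}\setminus K_l)<\int_\Omega\theta_l\dif\mu+\gamma,\qquad\|\A g_l\|_p\le(1+\delta)\Big(\|h\|_p^p+M^p\int_\Omega\theta_l\dif\mu\Big)^{\frac1p},
\]
with the usual modification for $p\ge\infty$. We may replace $K_l$ by the support of $\mu\llcorner K_l$. Then, as a neighbourhood $U$ shrinks to $K_l$, we have $\|\one_U\A g_l\|_p\to\|\one_{K_l}\A g_l\|_p$ for every $p\in[1,\star]$. This limit is at most $\|\min\{h,T\}\|_p$, where $T:=1+\sup|\A g_l|$. By Lemma \ref{l:unif} we can choose an open set $U_l$ such that $K_l\subset U_l\subset U_{l-1}$ and $\|\one_{U_l}\A g_l\|_p\le2\|h\|_p$ for all $p\in[1,\star]$.

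Let $g:=\sum_lg_l$. Then $\A g=f_W$ on $\bigcap_lK_l$. The complement of this set is contained in $\bigcup_l(U_{l-1}\setminus K_l)$, so its measure is less than $\eps$ if $\gamma$ is small. Now write
\[
\A g=\sum_l\one_{U_l}\A g_l+\sum_l\one_{U_{l-1}\setminus U_l}\A g_l .
\]
The terms of the second sum are carried by disjoint sets, hence
\[
\|\A g\|_p\le2N\|h\|_p+(1+\delta)\big(N\|h\|_p+M\eps^{\frac1p}\big).
\]
This gives \eqref{e:general} after renaming $\delta$, and hence the last inequality in \eqref{e:twosided}. The first inequality follows from Proposition \ref{p:lower} and \eqref{e:holder}.

\smallskip
\emph{Step 3: The Lebesgue measure.} Here $W=F$, so only the lower bound is missing. We use the Fourier argument from the quadratic theory of compensated compactness \cite{Tar}. Let $b=\sum_i\varphi_ib_i$ be a finite sum, where the $\varphi_i\in C_c^\infty(\Omega;[0,1])$ have disjoint supports and the $b_i\in F$ satisfy $|b_i\cdot\zeta|\le|\zeta|$ for every $\zeta\in I$. By duality and approximation, the supremum of $\int b\cdot f\dif x$ over such $b$ is $\int|f|_\A\dif x$.

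Let $(g_j)$ be a competitor for $e_p^\A(f,\eps)$ and let $B_j:=\{\A g_j\ne f\}$. The real and imaginary parts of the Fourier transform of $\A(\varphi_ig_j)$ take values in $I$. By Plancherel's theorem, $\|b_i\cdot\A(\varphi_ig_j)\|_2\le\|\A(\varphi_ig_j)\|_2$. Since $\A(\varphi_ig_j)-\varphi_i\A g_j\to0$ uniformly, we get $\|b\cdot\A g_j\|_2\le\|\A g_j\|_2+o(1)$. Moreover $\int b\cdot\A g_j\dif x\to0$, by integration by parts. Therefore
\[
\int_{\Omega\setminus B_j}b\cdot f\dif x=-\int_{B_j}b\cdot\A g_j\dif x+o(1)\le\eps^{\frac12}\|\A g_j\|_2+o(1)\le\eps^{\frac12}\|f\|_2+\eps^{1-\frac1p}\|\A g_j\|_p+o(1).
\]
We conclude by letting $j\to\infty$, then $\eps\to0$, and taking the supremum over $b$.
\end{proof}

When $I\ne F$ we do not determine the limit in \eqref{e:twosided} for general measures, nor for $p<2$. The latter question is related to Bouchitt\'e's vanishing mass conjecture, see \cite{GR}.

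We now prescribe $\A g$ and ask for a bound on all the derivatives of order $m$. Let $X:=V_\star^{D^m}$.

\begin{corollary}\label{c:full}
For a Borel map $f\colon\Omega\to F$ and $M\ge0$, the following are equivalent.
\begin{itemize}
\item[(a)] For $\mu$-a.e.\ $x$ there is $R\in X(x)^\perp$ such that $LR=f(x)$ and $|R|\le M$.
\item[(b)] For every $\eps,\delta>0$ there exist $K$ and $g$ satisfying \eqref{e:lusinA} and $\sup_\Omega|D^mg|\le(1+\delta)M$.
\end{itemize}
\end{corollary}

\begin{proof}
Assume (a). The solution $R(x)$ of least norm is obtained by applying to $f(x)$ the pseudoinverse of $L\circ P_{X(x)^\perp}$, where $P$ denotes the orthogonal projection. Hence it is a Borel map, and we can apply Theorem \ref{t:master} to $D^m$ and $R$, with $v=0$ and $\theta=0$. Conversely, let $g_j$ be given by (b) with $\eps=\delta=1/j$, and let $R$ be a weak$^*$ limit point of $D^mg_j$ in $L^\infty(\mu)$. Then $|R|\le M$ and $LR=f$ a.e., and $R\in X^\perp$ a.e.\ by Proposition \ref{p:lower}(i).
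\end{proof}

Conjecture 4.1 of \cite{DM} asks whether a $k$-form $\omega$ which annihilates $V^k$ agrees, outside a set of arbitrarily small measure, with the differential of a $C^1$ form whose Lipschitz constant is at most $C(n)\|\omega\|_\infty$. As recalled above, the answer is negative for $2\le k<n$ \cite{ABMT}. The next result shows that this hypothesis and this conclusion belong to two different true statements.

\begin{corollary}\label{c:forms}
Let $1\le k<n$ and let $\omega$ be a bounded Borel $k$-form on $\Omega$. For $\eps,\delta>0$, consider the $(k-1)$-forms $\phi$ of class $C^1_c$ such that $\sup|\phi|\le\delta$ and $d\phi=\omega$ on a compact set $K$ with $\mu(\Omega\setminus K)<\eps$.
\begin{itemize}
\item[(i)] They can be chosen with $\sup|d\phi|$ bounded independently of $\eps$ and $\delta$ if and only if $\omega$ annihilates $V^k$ a.e. In this case one can have $\sup|d\phi|\le(1+\delta)\|\omega\|_\infty$.
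\item[(ii)] They can be chosen with $\lip(\phi)$ bounded independently of $\eps$ and $\delta$ if and only if $\omega$ annihilates $\Lambda_k(V)$ a.e. In this case one can have $\lip(\phi)\le(1+\delta)\|\omega\|_\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
Part (i) follows from \eqref{e:ident}, Theorem \ref{t:master} with $v=0$ and $\theta=0$, and Proposition \ref{p:lower}(i).

For (ii) we use Corollary \ref{c:full} with $m=1$. Arguing on each component, we see that $X(x)^\perp$ consists of the linear maps $R\colon\R^n\to\Lambda^{k-1}(\R^n)$ which vanish on $V(\mu,x)$. Take an orthonormal basis $(e_i)$ made of vectors of $V(\mu,x)$ and of $V(\mu,x)^\perp$, so that $LR=\sum_ie^i\wedge Re_i$. If $R\in X(x)^\perp$, then $LR$ annihilates $\Lambda_k(V(\mu,x))$. Conversely, suppose that $\omega(x)=\sum_H\omega_He^H$ annihilates this space. Then each multi-index $H$ with $\omega_H\ne0$ contains an index $i(H)$ such that $e_{i(H)}\perp V(\mu,x)$. With the appropriate signs, $R:=\sum_H\pm\,\omega_H\,e^{H\setminus\{i(H)\}}\otimes e^{i(H)}$ belongs to $X(x)^\perp$ and satisfies $LR=\omega(x)$ and $|R|=|\omega(x)|$.
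\end{proof}

The sufficiency in (ii), with a dimensional constant, can also be obtained by applying the construction of \cite{DM} to each component of $R$.

Next we consider singular measures. Set $\lambda(\A):=\min\{|\Sy(\xi)^*y|:|\xi|=|y|=1\}$. This number equals $1$ for the Laplacian and for the divergence. For the divergence, the existence part of the following statement is Theorem 1.1 of \cite{DM2}.

\begin{corollary}\label{c:singular}
Let $\lambda(\A)>0$, let $\mu$ be singular with respect to the Lebesgue measure and let $f\colon\Omega\to F$ be a bounded Borel map. For every $\eps,\delta>0$ there exist $K$ and $g$ satisfying \eqref{e:lusinA} and
\[
\sup_\Omega|D^mg|\le(1+\delta)\,\lambda(\A)^{-1}\|f\|_\infty .
\]
No constant smaller than $\lambda(\A)^{-1}$ works for all singular measures, and if $\lambda(\A)=0$ no constant does.
\end{corollary}

\begin{proof}
We use Theorem 1.1 of \cite{DR}: if a vector measure $\nu$ solves a constant coefficient system $\sum_{|\alpha|\le m}B_\alpha\partial^\alpha\nu=0$, then at $|\nu|^s$-a.e.\ point its polar belongs to $\bigcup_{|\xi|=1}\ker\sum_{|\alpha|=m}\xi^\alpha B_\alpha$. Here $|\nu|^s$ is the singular part of $|\nu|$ with respect to the Lebesgue measure.

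Let $\sigma$ belong to the class $\Nn_\star$ of the operator $D^m$. By \eqref{e:normal} and the Hahn--Banach theorem, $(D^m)^*\sigma=\sum_{|\beta|<m}\partial^\beta\tau_\beta$ for some finite measures $\tau_\beta$. Applying the quoted theorem to $\nu=(\sigma,(\tau_\beta)_\beta)$, we find that $\dif\sigma/\dif\mu$ belongs $\mu$-a.e.\ to the closed cone
\[
\Gamma:=\{S:\text{ there is a unit vector }\xi\text{ such that }S\cdot(a\otimes\xi^{\otimes m})=0\text{ for every }a\in E\}.
\]
By the construction of the bundle, $X(x)\subset\Gamma$ a.e. If $S\in\Gamma$, with associated vector $\xi$, and $y\in F$, then
\[
|L^*y-S|\ge\sup_{|a|=1}(L^*y-S)\cdot(a\otimes\xi^{\otimes m})=|\Sy(\xi)^*y|\ge\lambda(\A)|y| .
\]
Hence $|P_{X(x)^\perp}L^*y|\ge\lambda(\A)|y|$. So $L$ maps $X(x)^\perp$ onto $F$, with a right inverse of norm at most $\lambda(\A)^{-1}$, and Corollary \ref{c:full} applies.

For the optimality, let $(\xi,y)$ attain the minimum in the definition of $\lambda(\A)$. Let $\Omega$ be the unit ball, $\mu:=\mathcal H^{n-1}\llcorner\xi^\perp$ and $f\equiv y$. Integration by parts along $\xi^\perp$ shows that $X$ contains the symmetrization of every tensor product with a factor in $\xi^\perp$. Thus every $R\in X(x)^\perp$ has the form $a\otimes\xi^{\otimes m}$. The equation $LR=y$ then forces $1=y\cdot\Sy(\xi)a\le\lambda(\A)|R|$, and we conclude by Corollary \ref{c:full}.
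\end{proof}

Finally, we show that for $m\ge2$ the bundle $X$ cannot be replaced by the decomposability bundle, even if $g$ is not required to be small. A closely related phenomenon, for $BD$ functions and measures carried by product sets, appears in the work of Lahti and Nguyen \cite{LN}, and we claim no novelty for the mechanism.

\begin{example}
For $x\in[0,1)^2$ let $y_j:=x_1$ if $j$ is odd and $y_j:=x_2$ if $j$ is even. Let $s_i(t):=(-1)^{d_i(t)}$, where $d_i(t)$ is the $i$-th binary digit of $t$. The probability densities $\rho_j:=\prod_{i=1}^j(1+s_{i^2}(y_i))$ converge weakly to a measure $\mu$ on $\Omega=\R^2$. Under $\mu$, the digit $d_{i^2}(y_i)$ vanishes for every $i$, and the other digits are independent and uniform. Thus $\mu$ is carried by a product $A_1\times A_2$ of Lebesgue null sets.

If $\sigma$ is a normal $1$-current and $\varphi\in C_c^\infty(\R^2)$, the push-forward of $\varphi\sigma_i$ under $x\mapsto x_i$ is a $BV$ function, so it does not charge $A_i$. As $\varphi$ is arbitrary, $\sigma$ vanishes on $A_1\times A_2$. Hence $V=\{0\}$ a.e.

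Fix an odd $l\ge3$ and let $r(x):=s_{l^2-1}(x_1)$. In the sense of weak convergence of measures,
\[
r\mu=r\rho_{l-1}+\sum_{j\ge l}r\rho_{j-1}\,s_{j^2}(y_j).
\]
Assign to the first term the index $j=l$. Up to exchanging the coordinates, a term of index $j$ has the form $a(x_1)b(x_2)$, where $a$ and $b$ have unit $L^1(\R)$ norm. The function $a$ has zero mean on every dyadic interval of length $2^{2-j^2}$, so its compactly supported primitive $A$ has $L^1$ norm at most $2^{2-j^2}$. The function $b$ is constant on the dyadic intervals of length $2^{-(j-1)^2}$, so its total variation is at most $2^{1+(j-1)^2}$. For every $g\in C^2(\R^2)$, two integrations by parts give
\[
\Big|\int\partial_{12}g\;a\,b\dif x\Big|=\Big|\iint\partial_{11}g\;A(x_1)\dif x_1\dif b(x_2)\Big|\le2^{4-2j}\sup|D^2g| .
\]
Summing over all the terms, $|\int r\,\partial_{12}g\dif\mu|\le2^{6-2l}\sup|D^2g|$. Therefore, if $D^2g=r\,(e_1\otimes e_2+e_2\otimes e_1)$ outside a set of measure less than $\eps$, then
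\[
\sup|D^2g|\ge\frac{1-\eps}{\eps+2^{6-2l}} .
\]
Since $l$ and $\eps$ are arbitrary, no bound $\sup|D^2g|\le C\|f\|_\infty$ with $C$ independent of $\eps$ can hold for this measure, although its decomposability bundle is trivial.
\end{example}

\begin{thebibliography}{ABMT26}

\bibitem[Alb91]{Alb} G.~Alberti, \emph{A Lusin type theorem for gradients}, J. Funct. Anal. 100 (1991), 110--118.

\bibitem[ABMT26]{ABMT} G.~Alberti, M.~Bellettini, A.~Marchese, J.~Tak\'a\v{c}, \emph{Non-flat metric currents in Euclidean spaces}, arXiv:2612.13549.

\bibitem[AM16]{AM} G.~Alberti, A.~Marchese, \emph{On the differentiability of Lipschitz functions with respect to measures in the Euclidean space}, Geom. Funct. Anal. 26 (2016), 1--66.

\bibitem[AM23]{AM2} G.~Alberti, A.~Marchese, \emph{On the structure of flat chains with finite mass}, arXiv:2311.06099.

\bibitem[AAB26]{AAB} A.~Arroyo-Rabasa, A.~Aussedat, G.~Bouchitt\'e, \emph{The Monge--Kantorovich tangent bundle to a measure}, arXiv:2609.29401.

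\bibitem[BBS97]{BBS} G.~Bouchitt\'e, G.~Buttazzo, P.~Seppecher, \emph{Energies with respect to a measure and applications to low dimensional structures}, Calc. Var. Partial Differential Equations 5 (1997), 37--54.

\bibitem[BCJ05]{BCJ} G.~Bouchitt\'e, T.~Champion, C.~Jimenez, \emph{Completion of the space of measures in the Kantorovich norm}, Riv. Mat. Univ. Parma (7) 4* (2005), 127--139.

\bibitem[DM25]{DM} L.~De Masi, A.~Marchese, \emph{A refined Lusin type theorem for gradients}, J. Funct. Anal. 289 (2025), 111152.

\bibitem[DM26]{DM2} L.~De Masi, A.~Marchese, \emph{Lipschitz solvability of prescribed Jacobian and divergence for singular measures}, arXiv:2603.28912.

\bibitem[DR16]{DR} G.~De Philippis, F.~Rindler, \emph{On the structure of $\mathcal A$-free measures and applications}, Ann. of Math. 184 (2016), 1017--1039.

\bibitem[Fra12]{Fra} G.~Francos, \emph{The Luzin theorem for higher-order derivatives}, Michigan Math. J. 61 (2012), 507--516.

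\bibitem[GR26]{GR} L.~Gennaioli, F.~Rindler, \emph{Concentration phenomena and the Vanishing Mass Conjecture}, arXiv:2608.20899.

\bibitem[LN26]{LN} P.~Lahti, Q.-H.~Nguyen, \emph{Functions of bounded variation are not dense in the strong BD norm}, arXiv:2610.21343.

\bibitem[MS19]{MS} A.~Marchese, A.~Schioppa, \emph{Lipschitz functions with prescribed blowups at many points}, Calc. Var. Partial Differential Equations 58 (2019), no. 112.

\bibitem[Tar79]{Tar} L.~Tartar, \emph{Compensated compactness and applications to partial differential equations}, in: Nonlinear Analysis and Mechanics, Heriot-Watt Symposium, Vol. IV, Pitman, 1979, 136--212.

\end{thebibliography}

\end{document}
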